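\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand\amo{\mathrm{AMO}}
\newcommand\exone{\mathrm{EO}}
\newcommand\cP{\mathcal{P}}
\newcommand\cW{\mathcal{W}}
\renewcommand\phi{\varphi}

\title{A Short Proof of the Lower Bounds on CNF Encodings of the
At-Most-One Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ``at most one'' constraint forbids any two of $n$ boolean inputs to be
true together. Ku\v{c}era, Savick\'y, and Vorel proved that for $n\ge 9$
its propagation complete encodings need $2n+\sqrt n-2$ clauses and its
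2-CNF encodings need $2n+2\sqrt n-3$ clauses, and they found the optimal
size for $n\le 8$. We give a short proof of their whole theorem. All three
lower bounds are obtained from one vertex cover, which is constructed by
selecting true literals in a satisfying assignment. The same construction
shows that every CNF encoding of the constraint with $n\ge6$ inputs has at
least $2n+\sqrt{2n}-7/2$ clauses.
\end{abstract}

\section{Introduction}

This paper concerns the number of clauses needed to say, in conjunctive
normal form (CNF), that at most one of $n$ variables is true. Without
auxiliary variables the answer is $\binom n2$. With them, the sequential
encoding~\cite{Sinz} can be written with $3n-6$ clauses, and the product
encoding of Chen~\cite{Chen} has $2n+4\sqrt n+O(\sqrt[4]{n})$ clauses. Both
are 2-CNF formulas. The multipartite encoding of Krapivin, Przybocki, and
Subercaseaux~\cite{KPS} also uses ternary clauses and has size
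$2n+2\sqrt{2n}+O(\sqrt[3]{n})$.

Ku\v{c}era, Savick\'y, and Vorel~\cite{KSV} proved the lower bounds
$2n+\sqrt n-2$ for propagation complete encodings and $2n+2\sqrt n-3$ for
2-CNF encodings. They reduce the problem by induction to encodings in
\emph{regular form}, in which each input implies two auxiliary literals,
and then count the remaining clauses. Their reduction has to keep track of
unit resolution derivations through several transformations of the formula.
The 2-CNF bound takes a long further analysis of two graphs on the
auxiliary variables. Parallel edges and four types of triangles are
eliminated from the first graph, so that Mantel's theorem applies, and the
second graph is shown to have at most three components.

Following the plan of~\cite{KSV}, Krapivin, Przybocki, and
Subercaseaux~\cite{KPS} proved the bound $2n+\sqrt{n+1}-2$ for $n\ge8$
without assuming propagation completeness. This is the closest later work.
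Their theorem implies neither the 2-CNF bound nor the exact values for
small $n$.

We prove all parts of the theorem of~\cite{KSV} by one method. The inputs
of an encoding in regular form are viewed as edges of a graph on auxiliary
\emph{literals}. If the encoding has $2n+r$ clauses, a single satisfying
assignment yields a set $S$ of at most $r+2$ vertices meeting all edges but
one. The main simplification is in the 2-CNF case. Taking the majority of
three satisfying assignments shows that two neighbors of a vertex are never
true together. Hence the graph has no triangle and, with one simple
exception, a vertex has at most one neighbor outside $S$. Mantel's theorem
applied to $S$ then finishes the proof. No further reductions, implication
graphs, or connectivity arguments are needed. The reduction to regular form
is also short, since it involves neither prime implicates nor unit
resolution.

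The regular form, the induction, the count by degrees in
Proposition~\ref{prop:general}, and the idea of using Mantel's theorem come
from~\cite{KSV}. The fact that propagation can be dispensed with is due
to~\cite{KPS}, where the view of inputs as edges is developed as well.
Sections~\ref{sec:regular} and~\ref{sec:general} are a compact version of
this line of argument, and we claim no priority for their conclusions. No
result of either paper is used without proof. The only theorem quoted in
the proof of the main result is Mantel's.

Section~\ref{sec:results} gives the definitions and states the results, and
Section~\ref{sec:aux} removes unit propagation from the problem. The
reduction to regular form is in Section~\ref{sec:regular}. The general and
the 2-CNF bounds are proven in Sections~\ref{sec:general}
and~\ref{sec:two}. Section~\ref{sec:further} improves the term $\sqrt n$ of
the general bound to $\sqrt{2n}$, and Section~\ref{sec:conclusion}
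concludes the paper.

\section{Definitions and Results}
\label{sec:results}

\subsection{CNF Encodings}

A \emph{clause} is a disjunction of literals with no complementary pair,
and a \emph{formula} is a conjunction of clauses. Both are treated as sets,
and the \emph{size} $|\phi|$ of a formula is its number of clauses. In a
\emph{2-CNF} formula, every clause has at most two literals. A \emph{model}
is a satisfying assignment. An assignment \emph{satisfies} a set of
literals other than a clause if it makes all of them true. We write
$\phi\vdash_1 C$ if $C$ can be derived from $\phi$ by unit resolution, the
rule which derives $A$ from $g$ and $\neg g\vee A$.

The variables of a formula are divided into \emph{inputs} $x_1,\dots,x_n$
and \emph{auxiliary} variables. A literal on an auxiliary variable is
called auxiliary too. A formula $\phi$ is an \emph{encoding} of
$f(x_1,\dots,x_n)$ if the assignments of the inputs that extend to models
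of $\phi$ are exactly those on which $f$ is $1$. It is a \emph{propagation
complete (PC) encoding} if, in addition, whenever $g_1,\dots,g_p,h$ are
literals on inputs, $p\ge1$, and $f\wedge g_1\wedge\dots\wedge g_p$ implies
$h$, unit resolution derives $h$ or the empty clause from
$\phi\wedge g_1\wedge\dots\wedge g_p$. The functions $\amo_n$ and
$\exone_n$ are $1$ when at most one input and exactly one input is true,
respectively.

\subsection{P-Encodings and Weak Encodings}

\begin{definition}
Consider the following conditions on a formula $\phi$ with $n$ inputs.
\begin{itemize}[leftmargin=3.5em]
\item[(P1)] $\phi\wedge x_i$ is satisfiable for all $i$.
\item[(P2)] $\phi\wedge x_i\vdash_1\neg x_j$ for all $i\ne j$.
\item[(W)] $\phi\wedge x_i\wedge x_j$ is unsatisfiable for all $i\ne j$.
\end{itemize}
We call $\phi$ a \emph{P-encoding}~\cite{KSV} if it satisfies (P1) and
(P2), and a \emph{weak encoding} if it satisfies (P1) and (W). The smallest
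sizes of such formulas are denoted $\cP(n)$ and $\cW(n)$, respectively. The
corresponding minima over 2-CNF formulas are $\cP_2(n)$ and $\cW_2(n)$.
\end{definition}

Given a weak encoding $\phi$, we fix for each $i$ a model $\alpha_i$ of
$\phi\wedge x_i$ and call it the \emph{witness} of $x_i$. By (W), $x_i$ is
the only input true in $\alpha_i$. We denote by $Q_i$ the set of clauses of
$\phi$ containing $\neg x_i$. If $x_i$ is switched to $1$ in a model, only
clauses of $Q_i$ can become false.

\subsection{The Main Result}

Our goal is the main theorem of~\cite{KSV}.

\begin{theorem}\label{thm:main}
No PC encoding of $\amo_n$ or $\exone_n$ has fewer than $\cP(n)$ clauses,
and $\cP_2(n)$ is the minimum size of a 2-CNF encoding of $\amo_n$.
Moreover,
\begin{enumerate}
\item $\cP(n)=\cP_2(n)=3n-6$ for $3\le n\le 8$,
\item $\cP(n)\ge 2n+\sqrt n-2$ for $n\ge 9$,
\item $\cP_2(n)\ge 2n+2\sqrt n-3$ for $n\ge 9$.
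\end{enumerate}
\end{theorem}

We derive it from two statements on weak encodings.

\begin{theorem}\label{thm:general}
We have $\cW(n)\ge 3n-6$ for $3\le n\le 8$ and
$\cW(n)\ge 2n+\sqrt{n+1}-2$ for $n\ge 9$.
\end{theorem}

\begin{theorem}\label{thm:two}
We have $\cW_2(n)\ge 2n+2\sqrt n-3$ for $n\ge 9$.
\end{theorem}

\section{Known and Auxiliary Results}
\label{sec:aux}

\subsection{Sequential Encoding}

The upper bound in Theorem~\ref{thm:main} comes from the sequential
encoding~\cite{Sinz}, in the form used in~\cite{KSV}.

\begin{lemma}\label{lem:upper}
We have $\cW_2(n)\le 3n-6$ for $n\ge3$.
\end{lemma}
\begin{proof}
For $n=3$, take the three clauses $\neg x_i\vee\neg x_j$. For $n>3$, take a
weak encoding with the $n-1$ inputs $y,x_3,\dots,x_n$, declare $y$
auxiliary, and add the clauses $\neg x_1\vee\neg x_2$, $\neg x_1\vee y$,
and $\neg x_2\vee y$, where $x_1,x_2$ are new. This preserves (P1) and (W).
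\end{proof}

\subsection{Models of 2-CNF Formulas}

The \emph{majority} of three assignments gives each variable the value it
has in at least two of them. The next fact is classical,
see~\cite{Schaefer}.

\begin{lemma}\label{lem:majority}
The majority of three models of a 2-CNF formula is a model.
\end{lemma}
\begin{proof}
Each clause has at most two literals, so one of them is true in at least
two of the three models.
\end{proof}

The proof of the following lemma uses the standard argument behind the
2-SAT algorithm of Even, Itai, and Shamir~\cite{EIS}.

\begin{lemma}\label{lem:equivalent}
For 2-CNF formulas with $n\ge3$ inputs, weak encodings, P-encodings, and
encodings of $\amo_n$ are the same formulas.
\end{lemma}
\begin{proof}
P-encodings and encodings of $\amo_n$ clearly satisfy (P1) and (W).
Conversely, let $\phi$ be a 2-CNF weak encoding. The majority of
$\alpha_1,\alpha_2,\alpha_3$ is a model with all inputs false, so $\phi$
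encodes $\amo_n$.

To prove (P2), let $U$ be the set of literals derivable from
$\phi\wedge x_i$ by unit resolution. All of them are true in $\alpha_i$.
Hence a clause containing the negation of a literal of $U$ has a second
literal, and that literal belongs to $U$. It follows that $\alpha_j$
remains a model when we change it to make $U$ true. For $j\ne i$, this
change must switch $x_j$ to $0$ by (W), so $\neg x_j\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from
Theorems~\ref{thm:general} and~\ref{thm:two}]
A PC encoding $\phi$ of $\amo_n$ or $\exone_n$ satisfies (P1). Thus the
empty clause cannot be derived from $\phi\wedge x_i$, and propagation
completeness gives (P2). This proves $|\phi|\ge\cP(n)$. The minimum size of
a 2-CNF encoding of $\amo_n$ is $\cP_2(n)$ by Lemma~\ref{lem:equivalent} if
$n\ge3$, and both numbers are $n-1$ if $n\in\{1,2\}$. Finally, every
P-encoding is a weak encoding, so for $n\ge3$
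\[
\cW(n)\le\cP(n)\le\cP_2(n)=\cW_2(n)\le 3n-6 .
\]
The three numbered claims now follow from Theorems~\ref{thm:general}
and~\ref{thm:two}.
\end{proof}

\section{Reducing to Regular Form}
\label{sec:regular}

Fix a class of formulas, either all formulas or the 2-CNF formulas. Let
$m(n)$ be $\cW(n)$ or $\cW_2(n)$ accordingly. A weak encoding with $n$
inputs is \emph{minimum} if it belongs to the class and has size $m(n)$.
All transformations in this section preserve both classes.

\begin{lemma}\label{lem:twice}
In a minimum weak encoding with $n\ge3$ inputs,
\begin{enumerate}[label=(\alph*)]
\item no auxiliary literal occurs in exactly one clause,
\item $|Q_i|\ge2$ for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that an auxiliary literal $p$ occurs only in $p\vee A$. We
eliminate its variable as in~\cite{DP}: delete this clause and replace each
clause $\neg p\vee B$ by $A\vee B$, omitting tautologies. The new formula
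follows from the old one. Each of its models extends to a model of the old
one by making $p$ true exactly when $A$ is false. So it is a smaller weak
encoding, a contradiction.

(b) Let $i=1$. By (W), switching $x_1$ to $1$ in $\alpha_2$ falsifies a
clause, so $Q_1\ne\emptyset$. Suppose $Q_1=\{C\}$, and let $g\in C$ be true
in $\alpha_1$. Then $g\notin\{x_1,\neg x_1\}$. No model satisfies both $g$
and an input $x_j$ with $j\ne1$, since it would remain a model after
setting $x_1=1$. In particular, $g$ is true in $\alpha_1$ and false in all
other witnesses. As $n\ge3$, no literal on $x_2,\dots,x_n$ has this
property, so $g$ is auxiliary.

After reversing the sign of its variable throughout the formula if
necessary, $g$ is a variable. The formula is then a minimum weak encoding
with inputs $g,x_2,\dots,x_n$, in which $\neg x_1$ is an auxiliary literal
occurring once. This contradicts (a).
\end{proof}

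\begin{definition}[\cite{KSV}]
A weak encoding is in \emph{regular form} if for every $i$ we have
$Q_i=\{\neg x_i\vee g_i,\ \neg x_i\vee h_i\}$ for two different auxiliary
literals $g_i,h_i$.
\end{definition}

\begin{proposition}\label{prop:regular}
If $n\ge4$ and $m(n)\le m(n-1)+2$, then some minimum weak encoding with $n$
inputs is in regular form.
\end{proposition}
\begin{proof}
Let $\phi$ be minimum. Substituting $x_i=0$ gives a weak encoding $\phi_i$
with $n-1$ inputs, and by Lemma~\ref{lem:twice}(b)
\[
m(n-1)\le|\phi_i|\le m(n)-|Q_i|\le m(n)-2\le m(n-1).
\]
Thus $|Q_i|=2$ and $\phi_i$ is minimum, for every $i$.
Lemma~\ref{lem:twice}(b) applied to $\phi_i$ gives
$|Q_j\setminus Q_i|\ge2$ for $j\ne i$, so the sets $Q_i$ are pairwise
disjoint.

For every $i$, shorten each clause $C\in Q_i$ to $\neg x_i\vee g$, where
$g\in C$ is true in $\alpha_i$. The literal $g$ is auxiliary, because $C$
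contains neither $x_i$ nor any $\neg x_j$ with $j\ne i$. All witnesses
remain models and no new model appears, so the result is a weak encoding.
By minimality no two clauses have become equal, so it is in regular form.
\end{proof}

\begin{corollary}\label{cor:induction}
Let $b$ be a function with $b(3)\le3$ and $b(n)\le b(n-1)+3$ for $n\ge4$.
Suppose that every minimum weak encoding in regular form with $n\ge4$
inputs has size at least $b(n)$. Then $m(n)\ge b(n)$ for all $n\ge3$.
\end{corollary}
\begin{proof}
In a minimum weak encoding with three inputs, substituting $x_3=0$ removes
at least two clauses and, by (W), leaves at least one. So $m(3)\ge3$. For
$n\ge4$, either Proposition~\ref{prop:regular} applies, or by induction
$m(n)\ge m(n-1)+3\ge b(n)$.
\end{proof}

\section{A Lower Bound For General Encodings}
\label{sec:general}

From now on, $\phi$ is a minimum weak encoding in regular form with
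$n\ge4$ inputs, in either of the two classes. Let $R$ be the set of its
clauses outside $Q_1,\dots,Q_n$ and let $r=|R|$, so that $|\phi|=2n+r$.

Put $L_i=\{g_i,h_i\}$. Every model with $x_i=1$ satisfies $L_i$.
Conversely, a model satisfying $L_i$ remains a model after setting $x_i=1$.
Therefore (W) implies that
\begin{equation}\label{eq:exclusive}
\text{no model of $\phi$ satisfies both $L_i$ and $L_j$, if $i\ne j$.}
\end{equation}
Since $\alpha_i$ satisfies $L_i$, the sets $L_i$ are pairwise different and
contain no complementary pair. Let $G$ be the graph whose vertices are the
auxiliary literals and whose $n$ edges are $L_1,\dots,L_n$.

\begin{definition}
Fix $i$, and in each of the $r+2$ clauses of $R\cup Q_i$ select one literal
true in $\alpha_i$. The set $S$ of the negations of the selected auxiliary
literals is called a \emph{cover} for $i$.
\end{definition}

Clearly $|S|\le r+2$ and $\neg g_i,\neg h_i\in S$. All literals of $S$ are
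false in $\alpha_i$, so $S\cap L_i=\emptyset$.

\begin{lemma}\label{lem:cover}
Let $S$ be a cover for $i$. If a set $T$ of auxiliary literals is disjoint
from $S$ and contains no complementary pair, then some model of
$\phi\wedge x_i$ satisfies $T$. Consequently, $S$ meets every edge of $G$
except $L_i$.
\end{lemma}
\begin{proof}
Change $\alpha_i$ to make $T$ true. The selected literals remain true, so
$R\cup Q_i$ is satisfied. Each $Q_j$ with $j\ne i$ is still satisfied by
$\neg x_j$. For the last claim, an edge $L_j$ disjoint from $S$ can be used
as $T$, and then $j=i$ by~\eqref{eq:exclusive}.
\end{proof}

Minimality allows us to save one literal.

\begin{lemma}\label{lem:small}
If $r\ge1$, then some index has a cover of size at most $r+1$.
\end{lemma}
\begin{proof}
Take $C\in R$ and a literal $p\in C$ true in $\alpha_1$. If $p=x_1$, use
$i=1$ and select $p$ in $C$, which contributes nothing to the cover.
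Otherwise $p$ is auxiliary, and by Lemma~\ref{lem:twice}(a) it occurs in
another clause $C'$. Use $i=1$ if $C'\in R$, and $i=j$ if $C'\in Q_j$. In
both cases $p$ is true in $\alpha_i$ and can be selected in both $C$
and~$C'$.
\end{proof}

\begin{proposition}\label{prop:general}
If $r=0$, then $n\le5$. If $r\ge1$, then $n\le(r+1)(r+2)+1$.
\end{proposition}
\begin{proof}
Let $g\in L_i$ and let $S$ be a cover for $i$. Since $g\notin S$, every
edge at $g$ except $L_i$ has its other end in $S\setminus\{\neg g\}$. Hence
all degrees in $G$ are at most $r+2$. By Lemma~\ref{lem:cover}, we get
$n-1\le(r+2)|S|$ for every cover $S$. Now use $|S|\le2$ if $r=0$, and
Lemma~\ref{lem:small} if $r\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Corollary~\ref{cor:induction} to the class of all formulas, with
$b(n)=3n-6$ for $n\le8$ and $b(n)=2n+\sqrt{n+1}-2$ for $n\ge9$. This
function grows by at most $3$ in each step, so it suffices to check
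$2n+r\ge b(n)$. This is trivial for $n\le6$. Proposition~\ref{prop:general}
gives $r\ge1$ for $n=7$, $r\ge2$ for $n=8$, and
$n+1\le(r+1)(r+2)+2\le(r+2)^2$ for $n\ge9$.
\end{proof}

\section{A Lower Bound For 2-CNF Encodings}
\label{sec:two}

We keep the notation of Section~\ref{sec:general} and work in the class of
2-CNF formulas. Recall Mantel's theorem~\cite{Mantel}: a triangle-free
graph on $k$ vertices has at most $k^2/4$ edges.

\begin{lemma}\label{lem:neighbors}
No model of $\phi$ satisfies two different neighbors of a vertex of $G$.
\end{lemma}
\begin{proof}
Let $L_i=\{v,g\}$ and $L_j=\{v,h\}$ with $i\ne j$. If a model $\beta$
satisfies $g$ and $h$, then the majority of $\alpha_i,\alpha_j,\beta$ is a
model satisfying $v$, $g$, and $h$. This contradicts~\eqref{eq:exclusive}.
\end{proof}

\begin{proposition}\label{prop:two}
If $n\ge9$, then $r\ge2\sqrt n-3$.
\end{proposition}
\begin{proof}
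Proposition~\ref{prop:general} gives $r\ge1$, so there is a cover $S$ of
size $s\le r+1$. Every edge is satisfied by a witness, so $G$ is
triangle-free by Lemma~\ref{lem:neighbors}.

Call a vertex $v\in S$ \emph{exceptional} if it has two different neighbors
$g,h\notin S$. In that case $h=\neg g$, since otherwise
Lemma~\ref{lem:cover} would give a model satisfying both. Moreover, $v$ has
no third neighbor, since that neighbor would be true in some witness
together with $g$ or $\neg g$.

Let $t$ be the number of exceptional vertices. One edge is disjoint from
$S$, and at most $(s-t)+2t$ edges have exactly one end in $S$. The edges
inside $S$ avoid the exceptional vertices, so by Mantel's theorem there are
at most $(s-t)^2/4$ of them. Summing up and using convexity in
$t\in[0,s]$, we obtain
\[
n\le\frac{(s-t+2)^2}{4}+2t\le\max\left\{\frac{(s+2)^2}{4},\ 2s+1\right\}.
\]
As $n\ge9$, this forces $s\ge4$, and then the maximum is attained by its
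first term. Hence $2\sqrt n\le s+2\le r+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Corollary~\ref{cor:induction} with $b(n)=3n-6$ for $n\le8$ and
$b(n)=2n+2\sqrt n-3$ for $n\ge9$. We have $b(9)=b(8)+3$, and the later
increments are smaller than $3$. The bound for encodings in regular form
follows from Theorem~\ref{thm:general} for $n\le8$ and from
Proposition~\ref{prop:two} for $n\ge9$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Further Research}
\label{sec:further}

The coefficient of $\sqrt n$ in the optimal size remains unknown. Using
covers for all indices at once, we can raise the lower bound on it from the
value $1$ of~\cite{KSV,KPS} to $\sqrt2$. We use the two families theorem of
Bollob\'as~\cite{Bollobas}, see~\cite[Theorem~8.8]{Jukna}: if
$A_1,\dots,A_n$ are sets of size at most $k$, $B_1,\dots,B_n$ are sets of
size at most $\ell$, and $A_i\cap B_j=\emptyset$ exactly when $i=j$, then
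$n\le\binom{k+\ell}{k}$.

\begin{proposition}
For $n\ge6$, every encoding of $\amo_n$ or $\exone_n$ has at least
$2n+\sqrt{2n}-7/2$ clauses.
\end{proposition}
\begin{proof}
Such encodings are weak encodings. In the setting of
Section~\ref{sec:general}, let $A_i=L_i$ and let $B_i$ be a cover for $i$.
By Lemma~\ref{lem:cover}, the two families theorem applies and gives
$n\le\binom{r+4}{2}\le(r+7/2)^2/2$. Now use Corollary~\ref{cor:induction}
with $b(n)=\min\{3n-6,\ 2n+\sqrt{2n}-7/2\}$. For $n\ge6$ the second term is
the smaller one.
\end{proof}

The term $\sqrt{2n}$ is half of the corresponding term in the upper bound
of~\cite{KPS}. Likewise, the term $2\sqrt n$ in Theorem~\ref{thm:two} is
half of the corresponding term for the product encoding.

\begin{question}
Is it true that $\cW(n)=2n+(2\sqrt2+o(1))\sqrt n$ and
$\cW_2(n)=2n+(4+o(1))\sqrt n$?
\end{question}

\section{Conclusion}
\label{sec:conclusion}

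We have reproved the theorem of Ku\v{c}era, Savick\'y, and Vorel, including
its additive constants and the exact values for $3\le n\le8$. After the
reduction to regular form, each lower bound is a count of the edges meeting
a set of at most $r+2$ literals. The count uses the maximum degree for
general formulas, and closure under majority together with Mantel's theorem
for 2-CNF formulas.

\end{document}
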